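\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathrm{ind}\,}

\begin{document}
\title{Counting Ghosts in Self--accelerating Warped Braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self--accelerating braneworlds usually contain a ghost, which moves between
the radion and the graviton tower as the parameters are varied. We show that
the number of ghosts of each helicity is fixed by local data on the branes,
and we compute it exactly. The result holds for a finite extra dimension with
any number of $dS_4$, flat or $AdS_4$ branes, a Gauss--Bonnet term, and any
number of scalars with arbitrary potentials, backreaction and couplings to
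the brane curvature. It gives a necessary and sufficient algebraic condition
for the absence of ghosts. For the models of Carena, Lykken, Park and
Santiago it replaces a partly numerical classification by a closed formula,
and it shows that no combination of these ingredients cures their
self--accelerating branch. It also identifies where stable self--acceleration
can occur. We exhibit a tensionless inflating brane in a flat or $AdS_5$
bulk, with positive Einstein and Gauss--Bonnet couplings, which has a massless
graviton and no ghosts or tachyons.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Dvali, Gabadadze and Porrati (DGP) a brane can inflate
without vacuum energy \cite{DGP}. The price is a ghost. At short distances it
appears as a wrong sign kinetic term for the bending of the brane \cite{LPR}.
In the four-dimensional spectrum it is the radion, the longitudinal component
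of a light graviton, or a mixture of the two \cite{Koyama,GKS,CGKP}.

Carena, Lykken, Park and Santiago (CLPS) generalized the model to two curved
branes in $AdS_5$ \cite{CLPS}. Using sign arguments and numerical scans, they
found that for a finite extra dimension only the standard branch, with
positive localized curvature terms, is free of ghosts and tachyons. They
pointed to two possible remedies: a bulk Gauss--Bonnet term, and bulk scalars
of the Goldberger--Wise type \cite{GW}.

Such modifications have been examined one at a time. Izumi, Koyama and Tanaka
found that the ghost survives the addition of a second brane and one
stabilizing scalar in Einstein gravity \cite{IKT}. Koyama, Padilla and Silva
found it on an asymmetric de Sitter brane in an empty bulk of infinite volume
\cite{KPS}. Liu, Izumi, Bouhmadi-L\'opez and Chen found it on a single brane
in Gauss--Bonnet gravity, and noted an unexplained link between the kinetic
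term of the bending mode and the points where branches meet \cite{Liu}.
De Rham and Tolley did obtain stable self--acceleration, by making both the
bulk Einstein and Gauss--Bonnet couplings negative \cite{dRT}. There are also
partial criteria. Miao showed for $AdS$ branes that positivity of the graviton
norms requires a nonnegative localized curvature term \cite{Miao}.
Charmousis, Kiritsis and Nitti gave sufficient conditions for the absence of
ghosts on a flat brane with one bulk scalar, in terms of a matrix defined on
the brane \cite{CKN}.

In this paper we allow extra branes, asymmetry, scalars and a Gauss--Bonnet
term together, and we determine the exact number of ghosts without solving for
the background or the spectrum. The longitudinal gravitons and the physical
scalars turn out to be orthogonal complements with respect to a single
quadratic form, whose negative directions all come from the branes. This
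explains why the ghost can change its identity but cannot disappear. We then
use the count to find a stable self--accelerating solution with the usual sign
of the bulk Einstein term.

Our method borrows two ideas. One is the description of massive gravitons by
towers of Goldstone fields with paired wave equations, developed for flat
branes in \cite{SUSY}. The other is that a Gauss--Bonnet term acts on
gravitons like a shift of the localized curvature term \cite{CD,dRT,Liu}.

Section~\ref{counting} defines the numbers to be computed.
Section~\ref{model} introduces the models and their quadratic action. The
counting formula is proved in Section~\ref{spectrum} and applied to
self--acceleration in Section~\ref{self}. We conclude in
Section~\ref{conclusions}. Two appendices contain the calculation of the
action.

\section{Counting Ghosts\label{counting}}

\subsection{gravitons and scalars}

Let $\gamma_{\mu\nu}$ be a maximally symmetric 4d metric of signature
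$(-+++)$ and scalar curvature $12\cH^2$, where $\cH^2$ may have either sign or
vanish. For the metric $\gamma_{\mu\nu}+h_{\mu\nu}$, let
$\sqrt{-\gamma}\,\cE(h)$ be the quadratic part of $\sqrt{-g}\,(R-6\cH^2)$. We
also define the linearized curvature and the Fierz--Pauli product,
\begin{equation}
\cR(h)=\nabla^\mu\nabla^\nu h_{\mu\nu}-(\Box+3\cH^2)h^\mu_\mu\,,\qquad
\langle f,h\rangle=f^\mu_\mu h^\nu_\nu-f^{\mu\nu}h_{\mu\nu}\,.
\end{equation}
A graviton of mass $m$ and kinetic coefficient $\cC$ has Lagrangian
$\frac12\cC\,[\cE(h)+\frac14m^2\langle h,h\rangle]$. The kinetic terms of its
components of helicity $2$, $1$ and $0$ have the signs of
\begin{equation}\label{signs}
\cC\,,\qquad \cC m^2\,,\qquad \cC m^2(m^2-2\cH^2)\,,
\end{equation}
respectively \cite{Higuchi}. In $AdS_4$ these names refer to the tensor,
vector and scalar of the St\"uckelberg decomposition.

We let $n_2$ and $n_1$ be the numbers of gravitons for which the first and
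second signs are negative. We let $n_0$ be the number for which the third is
negative, plus the number $n_s$ of negative eigenvalues of the kinetic matrix
of the physical scalars. A model is ghost--free if $n_2=n_1=n_0=0$. As usual,
this reading of $n_s$ presumes that no scalar is auxiliary or strongly
coupled, that is, that the kinetic matrix has no null vector.

\subsection{two facts about quadratic forms}

The index of a quadratic form, denoted $\ind$, is the largest dimension of a
subspace on which it is negative definite. We need two elementary facts.

\begin{itemize}
\item \textbf{additivity}: A finite index is additive over orthogonal direct
sums. Indeed, each summand splits into a maximal negative subspace and its
orthogonal complement, on which the form is nonnegative.

\item \textbf{localization}: Suppose that a form is a nonnegative integral,
with bounded coefficients and no derivatives, plus a form $B$ in finitely many
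boundary data. Suppose also that the boundary data are arbitrary and fix only
the boundary values of the functions in the integral. Then the index equals
$\ind B$. To see this, note that a negative subspace maps injectively to
boundary data on which $B$ is negative. Conversely, a basis of a negative
subspace of $B$ can be extended by bounded functions supported in thin layers
at the boundaries, and the integral tends to zero with the thickness.
\end{itemize}

\section{Warped Models with Scalars and a Gauss--Bonnet Term\label{model}}

The extra dimension is a finite interval, divided into slabs by branes at
$y=y_i$. The two end branes have one side each, which is the interval picture
of a $\mathbf{Z_2}$ orbifold. Any other brane has two sides. The action is
\begin{eqnarray}\label{action}
S&=&\frac12\int d^5x\sqrt{-G}\,\Big[\xi R
+\alpha\big(R^2-4R_{MN}R^{MN}+R_{MNPQ}R^{MNPQ}\big)
-\partial_M\phi\cdot\partial^M\phi-2V(\phi)\Big]\nonumber\\
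&&+\frac12\sum_i\int d^4x\sqrt{-g}\,\Big[r_i(\phi)R^{(4)}
-Z_i(\partial_\mu\phi,\partial^\mu\phi)-2U_i(\phi)\Big]\,,
\end{eqnarray}
plus the Gibbons--Hawking--Myers term \cite{Myers} on every side of every
brane. The constants $\xi$, $\alpha$ and the potential $V$ may differ from
slab to slab. The dot is a positive definite metric on the space of bulk
scalars, and $Z_i$ is any symmetric, field dependent matrix. The brane terms
may also involve scalars confined to the brane, so $f(R^{(4)})$ terms are
included. The induced metric and the bulk scalars are continuous across the
branes.

\subsection{backgrounds and branches}

We consider any solution of the form
\begin{equation}
ds^2=a^2(y)\gamma_{\mu\nu}dx^\mu dx^\nu+dy^2\,,\qquad a=e^A\,,\qquad
\phi=\phi(y)\,,
\end{equation}
which is smooth on each closed slab and has constant brane scalars. Define
\begin{equation}
\Omega=\frac{\cH^2}{a^2}-A'^2\,,\qquad p=\xi+4\alpha\Omega\,,\qquad
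q=\xi-4\alpha\frac{a''}{a}\,.
\end{equation}
We assume $p,q>0$. As we will see, this says that the bulk graviton has
kinetic terms of the right sign. For $\alpha=0$ it is just $\xi>0$. The only
properties of the bulk solution needed for the count are
\begin{equation}\label{bg}
(a^2p)'=2A'a^2q\,,\qquad
\phi'\cdot\phi'=-3p\Big(A''+\frac{\cH^2}{a^2}\Big)\,.
\end{equation}
The first is an identity and the second is a field equation
(Appendix~\ref{app:action}).

We label the sides of a brane by $s$, with $\theta_s=+1$ if the slab lies at
smaller $y$ and $\theta_s=-1$ otherwise. Let
\begin{equation}
K_s=\theta_sA'_s\,,\qquad H_i^2=\frac{\cH^2}{a_i^2}=K_s^2+\Omega_s\,,\qquad
\hat r_i=r_i+4\sum_s\alpha_sK_s\,.
\end{equation}
Thus $K_s<0$ when the warp factor grows away from the brane. The junction
condition is
\begin{equation}\label{junction}
U_i=3r_iH_i^2+\sum_s\big(3p_sK_s+8\alpha_sK_s^3\big)\,.
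\end{equation}
For an end brane, at fixed $\Omega$ and $r_i$, this is a cubic equation for
$K_i$. Its branches meet at the zeros of
\begin{equation}\label{Delta}
\Delta_i=\frac13\frac{\partial U_i}{\partial K_i}=p_i+2\hat r_iK_i\,.
\end{equation}
The self--accelerating branches of DGP, of CLPS and of \cite{Liu} are those
with $\Delta_i<0$.

\subsection{the quadratic action}

We keep the branes at fixed $y$ and write the perturbed metric as
\begin{equation}
ds^2=(1+\nu)^2dy^2+a^2(\gamma_{\mu\nu}+h_{\mu\nu})
(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy)\,.
\end{equation}
The scalar perturbation is $\varphi$. Its value on a brane, including the
brane scalars, is $\varphi_i$, and $\delta r_i$ is the resulting first order
change of $r_i$.

To separate the kinetic terms we introduce a redundant field $\pi(x,y)$, which
may jump at the branes, and change variables to
\begin{gather}
\gamma_{\mu\nu}N^\nu=b_\mu+a^{-2}\partial_\mu\pi\,,\qquad
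\Phi=\nu-\pi'\,,\qquad \chi=\varphi-\phi'\pi\,,\qquad
\zeta_s=\theta_s\pi_s\,,\nonumber\\
h_{\mu\nu}=t_{\mu\nu}+2\psi\gamma_{\mu\nu}\,,\qquad
\psi=A'\pi-\frac{p}{2q}\Phi\,.\label{vars}
\end{gather}
The field $\zeta_s$ is the bending of the brane as seen from side $s$. On
every side we require
\begin{equation}\label{match}
\frac{p_s}{q_s}\Phi_s=2K_s\zeta_s+\frac{\Sigma_i}{\hat r_i}\,,\qquad
\Sigma_i\equiv\sum_sp_s\zeta_s+\delta r_i\,,
\end{equation}
where we take $\hat r_i\neq0$. This places no restriction on the original
fields, since it can be met by choosing $\pi'$ at the branes. It gives
$\psi=-\Sigma_i/2\hat r_i$ on both sides, so $t_{\mu\nu}$ is continuous.

We collect the scalar variables into $X=(\Phi,\chi;\zeta_s,\varphi_i)$, and
call $\cP$ the space of their profiles in $y$. In $\cP$ the data $\zeta_s$,
$\varphi_i$ are arbitrary. They fix the boundary values of $\Phi$ through
(\ref{match}) and those of $\chi$ through (\ref{vars}), and there are no other
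restrictions.

With $\tau_{\mu\nu}=\frac12t'_{\mu\nu}-\nabla_{(\mu}b_{\nu)}$, the appendices
show that the complete quadratic action is
\begin{eqnarray}\label{S2}
S_2&=&\frac12\int d^4x\sqrt{-\gamma}\,\Big\{\int dy\,\Big[a^2q\,\cE(t)
+a^4p\,\langle\tau,\tau\rangle+3j(X)\,\tau^\mu_\mu\Big]\nonumber\\
&&\hspace{60pt}+\sum_ia_i^2\hat r_i\,\cE(t_i)
-\frac32\,[\partial_\mu X,\partial^\mu X]+\mathcal V(X)\Big\}\,.
\end{eqnarray}
Here $\mathcal V$ contains no 4d derivatives, and
\begin{eqnarray}
j(X)&=&\frac23a^4\,\phi'\cdot\chi
-a^2\Big(\frac{a^2p^2}{q}\Phi\Big)'\,,\label{j}\\
{}[X,X]&=&\int dy\,a^2\Big(\frac{p^2}{q}\Phi^2+\frac23\chi\cdot\chi\Big)
+\sum_ia_i^2B_i\,,\label{form}\\
B_i&=&\frac{1}{\hat r_i}\Big(\sum_sp_s\zeta_s+\delta r_i\Big)^2
+2\sum_sp_sK_s\zeta_s^2+\frac23Z_i(\varphi_i,\varphi_i)\,.\label{B}
\end{eqnarray}
Each $B_i$ is a quadratic form in the finitely many variables
$(\zeta_s,\varphi_i)$ of one brane. The second derivatives of the potentials
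appear only in $\mathcal V$.

\section{Ghosts in the Spectrum\label{spectrum}}

We can now state the main result. The kinetic coefficient of the massless
graviton is
\begin{equation}
\cC_0=\int a^2q\,dy+\sum_ia_i^2\hat r_i\,.
\end{equation}

\medskip\noindent\textbf{Theorem.}
\textit{Suppose that $p,q>0$, $\hat r_i\neq0$, $\cC_0\neq0$, and that no
massive graviton has exactly $m^2=2\cH^2$. Then the spectrum consists of one
massless graviton, a tower of gravitons with real $m^2$, and scalars. The
numbers of ghosts are}
\begin{equation}\label{count}
n_2=\#\{i:\hat r_i<0\}\,,\qquad n_1=0\,,\qquad n_0=\sum_i\ind B_i\,.
\end{equation}
\textit{Among the massive gravitons, exactly $n_0-n_s$ have $m^2<2\cH^2$. The
number with $m^2<0$ is $n_2$ if $\cC_0>0$, and $n_2-1$ if $\cC_0<0$.}
\medskip

In particular, a model is ghost--free if and only if $\hat r_i>0$ and
$B_i\geq0$ on every brane. In that case all massive gravitons have
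$m^2>\max(0,2\cH^2)$. The next two subsections give the proof.

\subsection{the graviton tower}

For continuous profiles $u(y)$ of $t_{\mu\nu}$, the action (\ref{S2}) has the
mass form $\int a^4p\,u'^2dy$ and the kinetic form
\begin{equation}
\cC(u,u)=\int a^2q\,u^2\,dy+\sum_ia_i^2\hat r_iu_i^2\,.
\end{equation}
Since $\cC$ may be indefinite, we work with $W=a^4p\,u'$. Define
\begin{equation}\label{L}
\cL W=-a^4p\Big(\frac{W'}{a^2q}\Big)'\,,\qquad
(W,\tilde W)=\int\frac{W\tilde W}{a^4p}\,dy\,,
\end{equation}
and impose on each side of each brane the condition
\begin{equation}\label{bc}
\frac{W'_s}{q_s}=-\frac{1}{\hat r_i}\sum_{s'}\theta_{s'}W_{s'}\,.
\end{equation}
Integration by parts gives
\begin{equation}
(W,\cL\tilde W)=\int\frac{W'\tilde W'}{a^2q}\,dy
+\sum_i\frac{1}{a_i^2\hat r_i}\Big(\sum_s\theta_sW_s\Big)
\Big(\sum_s\theta_s\tilde W_s\Big)\,.
\end{equation}
Hence $\cL$ is a regular self-adjoint Sturm--Liouville operator with a
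positive weight. It has a complete orthonormal set of eigenfunctions $W_n$,
$n\geq1$, with real eigenvalues $m_n^2\to+\infty$.

Zero is not an eigenvalue. If $\cL W=0$, then $W'=-c\,a^2q$, and (\ref{bc})
makes the constant $c$ the same in all slabs, with
$\sum_s\theta_sW_s=c\,a_i^2\hat r_i$. The sum of the left side over all branes
is $\int W'dy$, so $c\,\cC_0=0$ and $c=0$. Then $W$ is constant on each slab,
continuous, and zero at the ends, so it vanishes.

Now put $u_n=-W_n'/(m_n^2a^2q)$. This function is continuous by (\ref{bc}),
and $a^4p\,u_n'=W_n$. For any continuous profile $u$, integration by parts
gives
\begin{equation}
\int a^4p\,u'u_n'\,dy=m_n^2\,\cC(u,u_n)\,.
\end{equation}
Taking $u=1$ and $u=u_l$ we obtain
\begin{equation}\label{norms}
\cC(1,u_n)=0\,,\qquad \cC(u_l,u_n)=\frac{\delta_{ln}}{m_n^2}\,.
\end{equation}
The functions $u_0=1$ and $u_n$ are complete. Indeed, since $\cC_0\neq0$, the
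map $u\mapsto(\cC(1,u),a^4p\,u')$ is an isomorphism from the Sobolev space
$H^1$ to $\mathbb R\oplus L^2$, and it sends them to an orthogonal basis. They
diagonalize both the kinetic and the mass forms, so they are the graviton wave
functions.

By (\ref{norms}), every massive graviton has $\cC_nm_n^2=1$. Comparison with
(\ref{signs}) shows that $n_1=0$. It also shows that a massive graviton has a
ghost of helicity 2 precisely when $m_n^2<0$, and a ghost of helicity 0
precisely when $m_n^2<2\cH^2$. Finally $n_2=\ind\cC$, which by localization is
the number of negative $\hat r_i$. This proves the statements about $n_2$,
$n_1$ and the number of gravitons with $m^2<0$.

\subsection{longitudinal modes and scalars}

For any $W$ obeying (\ref{bc}), let $G=W/(a^2p)$. Replacing $\pi$ by $\pi-G$
changes $X$ by
\begin{equation}
X_W=\big(G',\,\phi'G;\,-\theta_sG_s,\,0\big)\,.
\end{equation}
The first equation in (\ref{bg}) gives
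\begin{equation}\label{WG}
\frac{W'}{a^2q}=\frac pq\,G'+2A'G\,,
\end{equation}
so that for $X_W$ the condition (\ref{match}) is the same as (\ref{bc}).
The $X_W$ therefore form a subspace $\cP_G$ of $\cP$. These are the Goldstone
modes eaten by the massive gravitons.

They obey two identities. The first is
\begin{equation}\label{id1}
[X,X_W]=(j(X),W)\qquad\mbox{for all }X\in\cP\,.
\end{equation}
To check it, use (\ref{match}) to write the brane terms on the left as
\begin{equation}
-a_i^2\sum_s\theta_sp_sG_s\Big(\frac{\Sigma_i}{\hat r_i}+2K_s\zeta_s\Big)
=-a_i^2\sum_s\theta_s\frac{p_s^2}{q_s}\Phi_sG_s\,.
\end{equation}
These cancel the surface terms from integrating $a^2p^2\Phi G'/q$ by parts.
What remains is $\int a^{-2}G\,j(X)\,dy$, which is the right side.

The second identity is
\begin{equation}\label{id2}
j(X_W)=(\cL-2\cH^2)W\,.
\end{equation}
It follows on inserting in (\ref{j}) the relations
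\begin{equation}
\Big(\frac{a^2p^2}{q}G'\Big)'=a^2p\Big(\frac{W'}{a^2q}\Big)'-2A''W\,,\qquad
\frac23a^2\,\phi'\cdot\phi'\,G=-2\Big(A''+\frac{\cH^2}{a^2}\Big)W\,,
\end{equation}
which are consequences of (\ref{WG}) and (\ref{bg}).

By hypothesis $\cL-2\cH^2$ is invertible; for $\cH=0$ this was shown above.
Thus for every $X$ there is exactly one $W$ with $j(X+X_W)=0$. Together with
(\ref{id1}), this gives the orthogonal decomposition
\begin{equation}\label{split}
\cP=\cP_G\oplus\cP_s\,,\qquad \cP_s=\{X\in\cP:\ j(X)=0\}\,.
\end{equation}

We use the freedom in $\pi$ to put $X$ in $\cP_s$. We then use a $y$ dependent
4d diffeomorphism, $\delta t_{\mu\nu}=2\nabla_{(\mu}\eta_{\nu)}$,
$\delta b_\mu=\eta'_\mu$, to set $b_\mu=0$. Neither step inverts a 4d
differential operator, so both may be carried out in the action. The result is
\begin{equation}
S_2=\frac12\int d^4x\sqrt{-\gamma}\,\Big\{\sum_{n\geq0}\cC_n
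\Big[\cE(t^{(n)})+\frac{m_n^2}{4}\langle t^{(n)},t^{(n)}\rangle\Big]
-\frac32[\partial_\mu X,\partial^\mu X]+\mathcal V(X)\Big\}\,,
\end{equation}
where $t_{\mu\nu}=\sum_nu_nt^{(n)}_{\mu\nu}$, $m_0=0$ and $X\in\cP_s$. The
gravitons and scalars are now decoupled, and $n_s$ is the index of
(\ref{form}) on $\cP_s$.

On $\cP_G$, the two identities give
\begin{equation}
[X_W,X_W]=\big(W,(\cL-2\cH^2)W\big)\,.
\end{equation}
The index there is the number of massive gravitons with $m_n^2<2\cH^2$, which
is the number of longitudinal ghosts. By additivity, $n_0$ is the index of
(\ref{form}) on all of $\cP$. By localization this is $\sum_i\ind B_i$, and
the theorem is proved.

\subsection{limits of the theorem}

If the parameters are varied without changing the signatures of the $B_i$,
then $n_0$ stays fixed. A graviton which rises through $m^2=2\cH^2$ must
therefore leave a scalar ghost behind. This is the exchange seen in
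\cite{CLPS,IKT,KPS,Liu}.

Exactly at $m^2=2\cH^2$ the splitting (\ref{split}) fails, but the action
(\ref{S2}) remains valid. It also remains valid for an infinite extra
dimension, for perturbations of compact support in $y$. Its terms with two 4d
derivatives do not mix $t_{\mu\nu}$, $b_\mu$ and $X$, and their coefficients
still have the indices (\ref{count}). The vector has a Maxwell term with
coefficient $a^4p$. In these two cases we claim only this statement about
kinetic terms, and do not assign the ghosts to individual modes. For the
tensionless DGP brane it agrees with the Hamiltonian analysis of \cite{GKS}.

The theorem says nothing about the masses of the scalars, which depend on
$\mathcal V$. For example, an unstabilized radion between two $dS_4$ branes
has $m^2=-4\cH^2$ whether or not it is a ghost \cite{GS,IKT}.

\section{Consequences for Self--acceleration\label{self}}

For an end brane with $\Delta_i\neq0$ we can complete the square in (\ref{B}):
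\begin{equation}\label{Bend}
B_i=\frac{p_i\Delta_i}{\hat r_i}\Big(\zeta_i+\frac{\delta r_i}{\Delta_i}\Big)^2
+\frac{2K_i}{\Delta_i}\,\delta r_i^2+\frac23Z_i(\varphi_i,\varphi_i)\,.
\end{equation}
The bending mode is weighted by the same quantity (\ref{Delta}) that separates
the branches, which accounts for the link observed in \cite{Liu}. Such a brane
contributes no ghost if and only if
\begin{equation}\label{criterion}
\hat r_i>0\,,\qquad\Delta_i>0\,,\qquad
(Z_i)_{IJ}+\frac{3K_i}{\Delta_i}\,\partial_Ir_i\,\partial_Jr_i\geq0\,,
\end{equation}
where the last condition is a matrix inequality in field space.

\subsection{two branes in $AdS_5$}

The CLPS models have $\xi=1$, $\alpha=0$, no scalars and $\Omega=-k^2$. In
their variables $r_i=v_i/2k$, $U_i=kw_i/4$ and $K_i=kT_i$. The two roots
$T_i^\pm$ of (\ref{junction}) have
\begin{equation}
\Delta_i=1+v_iT_i^\pm=\pm\sqrt{1+v_iw_i/6+v_i^2}\,.
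\end{equation}
Since $B_i=\Delta_i\zeta_i^2/r_i$, each brane makes the following contribution
to $(n_2,n_0)$, for either sign of the brane curvature:
\begin{center}
\begin{tabular}{c|cc}
 & $\ v_i>0\ $ & $\ v_i<0\ $\\ \hline
$T_i^+$ & $(0,0)$ & $(1,1)$\\
$T_i^-$ & $(0,1)$ & $(1,0)$
\end{tabular}
\end{center}
This proves that the ghost--free models are exactly those on the
$(T_0^+,T_L^+)$ branch with $v_0,v_L>0$, and it gives the number of ghosts in
all the others.

Several results of \cite{CLPS} provide checks. The space $\cP_s$ is spanned by
the radion, $\Phi=a^{-2}$, with $\zeta_i=r_i/(a_i^2\Delta_i)$. Using
$A''=-\cH^2/a^2$ and $\cH^2/a_i^2=k^2(T_i^2-1)$, its norm is
\begin{equation}
[X,X]=\int\frac{dy}{a^2}+\sum_i\frac{r_i}{a_i^2\Delta_i}
=-\frac{k}{2\cH^2}\sum_i\Big[T_i+\frac{v_i+T_i}{1+v_iT_i}\Big]\,.
\end{equation}
This is a positive multiple of their coefficient $\cC_\psi$. For $dS_4$ branes
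on the $(T_0^+,T_L^+)$ branch with both $v_i<0$, the table gives $n_0=2$. If
the radion is not a ghost there are then exactly two massive gravitons below
$2\cH^2$, as they found numerically. On the $(T_0^-,T_L^+)$ branch with
$v_0<0<v_L$ it gives $(n_2,n_0)=(1,0)$. For $dS_4$ branes $n_0=0$ excludes
gravitons with $m^2<0$, so the only ghost is the massless graviton, again as
they found.

\subsection{modifications that cannot work}

We return to the general action (\ref{action}), under the hypotheses of the
theorem. The first consequence is immediate from (\ref{criterion}).

\medskip\noindent\textbf{Corollary 1.}
\textit{An end brane with $\Delta_i<0$ implies a ghost, for any bulk and brane
scalars, any Gauss--Bonnet coupling and any arrangement of other branes.}
\medskip

Thus the two remedies suggested in \cite{CLPS} fail on their
self--accelerating branch, even in combination.

To treat the other branches, and branes with two sides, we take $K_s\neq0$ and
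differentiate (\ref{junction}) at fixed $\Omega_s$ and $r_i$:
\begin{equation}
\mu_i\equiv\frac13\frac{\partial U_i}{\partial H_i^2}
=\hat r_i+\sum_s\frac{p_s}{2K_s}\,.
\end{equation}
Without scalars, $\mu_i$ is the effective squared Planck mass in the Friedmann
equation. Ordinary cosmology, in which the expansion rate grows with the
energy density, has $\mu_i>0$.

\medskip\noindent\textbf{Corollary 2.}
\textit{In a ghost--free model, a brane with $\mu_i>0$ has $K_s>0$ on every
side. If it also inflates with $U_i\leq0$, then either $r_i<0$, or $\xi_s<0$
on some side. Neither is possible without a Gauss--Bonnet term.}
\medskip

To prove this, note that $\hat r_i>0$ and restrict $B_i$ to $\varphi_i=0$. The
determinant of the restriction is $(\mu_i/\hat r_i)\prod_s2p_sK_s$. If exactly
one $K_s$ is negative, this is negative and there is a ghost. If two are
negative, $B_i$ is negative on the line $\sum_sp_s\zeta_s=0$. Hence all $K_s$
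are positive. Next, the definitions of $p_s$ and $\hat r_i$ turn
(\ref{junction}) into
\begin{equation}
U_i=(r_i+2\hat r_i)H_i^2+\sum_s(2\xi_s+p_s)K_s\,.
\end{equation}
For $H_i^2>0$ the right side is positive unless $r_i$ or some $\xi_s$ is
negative. If the $\alpha_s$ vanish, then $r_i=\hat r_i>0$ and $\xi_s=p_s>0$,
which completes the proof.

There are therefore only three ways for a tensionless brane to inflate without
ghosts. The first is to give up $\mu_i>0$, as on the ghost--free branches
noticed in \cite{Liu}. The second is $\xi<0$, as in \cite{dRT}. The third is
$r_i<0$. In Einstein gravity this gives gravity of the wrong sign
\cite{dRT,CLPS}, but the count (\ref{count}) involves $\hat r_i$ rather than
$r_i$. We now show that the third way can be realized, which to our knowledge
has not been noticed before.

\subsection{a stable self--accelerating solution}

Take $\xi=1$, $\alpha>0$, no scalars, and a single $\mathbf{Z_2}$ symmetric
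brane with $U=0$. The bulk is flat or $AdS_5$, with $\Omega=-k^2$ and
$p=q=1-4\alpha k^2>0$. This is the vacuum that connects to Einstein gravity,
and its energy $V=-6k^2(1-2\alpha k^2)$ is not positive. We keep the region
between the brane and the horizon,
\begin{equation}
a=\frac{\cH}{k}\sinh ky\,,\qquad 0<y\leq y_b\,,\qquad a(y_b)=1\,,\qquad
K=\sqrt{\cH^2+k^2}\,,
\end{equation}
with $a=\cH y$ for $k=0$. The junction condition (\ref{junction}) can be
written as
\begin{equation}\label{tensionless}
3\hat r\,\cH^2=(4\alpha K^2-3\xi)K\,.
\end{equation}
Thus $\hat r>0$ exactly when $K>K_*=\sqrt{3/(4\alpha)}$. Solving for $r$ gives
\begin{equation}
r=-\frac{K(3p+8\alpha K^2)}{3(K^2-k^2)}\,.
\end{equation}
This is continuous for $K\geq K_*$, since $K_*>k$. It equals
$-4\alpha K_*=-\sqrt{12\alpha}$ at $K=K_*$ and tends to $-\infty$ at large
$K$. Hence for every
\begin{equation}\label{window}
r<-\sqrt{12\alpha}
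\end{equation}
there is an inflating solution with $\hat r>0$. Since $K>0$, it also has
$\Delta>0$ and $\mu>0$. In a flat bulk
\begin{equation}
\cH=\frac{3}{16\alpha}\Big(|r|+\sqrt{r^2-32\alpha/3}\Big)\,.
\end{equation}
For example, $\alpha=3\ell^2$ and $r=-9\ell$ give $\cH=1/\ell$ and
$\hat r=3\ell$.

The bulk ends on a horizon, so we establish stability separately from the
theorem. Without scalars, the quadratic action (\ref{raw}) about a given
geometry depends on $\xi$, $\alpha$ and $r$ only through $p$ and $\hat r$. It
is therefore identical to that of Einstein gravity with bulk coefficient $p$,
localized curvature term $\hat r>0$, and positive tension
$3pK+3\hat r\cH^2$, on the standard branch. The normalizable spectrum of that
model is known, from \cite{CGKP} for $k=0$ and from Sec.~2.2 of \cite{dRT} for
$k\neq0$. It consists of a massless graviton and a continuum of gravitons with
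$m^2>9\cH^2/4$, and contains no scalar. The form $\cC$ is positive, so by
(\ref{signs}) there are no ghosts or tachyons.

For $k=0$ this is easy to verify. The graviton profiles are $u=y^\sigma$, with
$m^2=-\sigma(\sigma+3)\cH^2$. The continuum has $\mathrm{Re}\,\sigma=-3/2$,
and a bound state needs $\mathrm{Re}\,\sigma>-3/2$. The brane condition
$u'=m^2\hat ru$ gives $\sigma=0$ or $\sigma=-3-1/(\hat r\cH)$, so only the
massless graviton is bound. The radion has norm $\int dy/a^2=\infty$ and is
absent.

For a homogeneous brane with matter, and no bulk black hole, the Friedmann
equation is (\ref{junction}) with $U$ replaced by the energy density $\rho$
\cite{KMP}. For all $K$ above its vacuum value we have $\hat r>0$ and so
$\partial\rho/\partial K>0$. The expansion rate therefore decreases to $\cH$
as the matter dilutes.

Equation (\ref{tensionless}) also applies to the model of \cite{dRT}, which
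has $\xi=-1$, $\alpha=-\ell^2/2$ and $k=1/\ell$. There $\hat r>0$ is
equivalent to $\cH^2\ell^2<1/2$, which includes the low curvature regime used
in that work.

\section{Conclusions\label{conclusions}}

We have counted the ghosts of warped braneworlds with induced gravity, scalars
and a Gauss--Bonnet term. Each brane contributes one ghost of helicity 2 if
$\hat r_i<0$, and one of helicity 0 for each negative eigenvalue of the matrix
$B_i$. The bulk geometry and the stabilizing potentials decide which modes
carry the ghosts. They affect the total only through the background values on
the branes.

This determines the ghost content of the CLPS models in closed form, and
shows that their self--accelerating branch cannot be repaired within the class
(\ref{action}). A tensionless brane which inflates without ghosts, and
responds normally to added energy, needs a Gauss--Bonnet term together with a
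negative Einstein term either in the bulk or on the brane. The first option
was known. We have shown that the second works throughout the open range
(\ref{window}).

The new solution is not a realistic cosmology. It has $4\alpha\cH^2>2$, so the
Gauss--Bonnet term must be treated as exact rather than as the first of a
series of corrections. At high density the expansion rate scales as
$\rho^{1/3}$. The same action also has vacua with ghosts, such as the flat
brane for $k=0$, and we have not studied tunneling between vacua. It would be
interesting to know whether the counting formula extends to time dependent
backgrounds, where rolling scalars might allow further possibilities.

\appendix

\section{Expansion of the action\label{app:action}}

Consider slices of constant $y$ with lapse $N$, metric $g_{\mu\nu}$, intrinsic
curvature $R^{ab}{}_{cd}$ and extrinsic curvature $K^a_b$. In this appendix
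Latin indices are also four-dimensional. With the boundary terms included, the
gravitational part of the bulk action is $\frac12\int N\sqrt{-g}\,L_g$, where
\cite{Myers}
\begin{equation}\label{ADM}
L_g=\xi\,\delta^{ab}_{ef}\Big(\frac12R^{ef}{}_{ab}+K^e_aK^f_b\Big)
+\alpha\,\delta^{abcd}_{efgh}\Big(\frac14R^{ef}{}_{ab}R^{gh}{}_{cd}
+R^{ef}{}_{ab}K^g_cK^h_d-\frac13K^e_aK^f_bK^g_cK^h_d\Big)\,.
\end{equation}
The generalized Kronecker deltas obey
$\delta^{abcd}_{efgd}=\delta^{abc}_{efg}$,
$\delta^{abc}_{efc}=2\delta^{ab}_{ef}$ and
$\delta^{abc}_{efg}R^{ef}{}_{ab}=-4G^c_g$, where $G^c_g$ is the Einstein
tensor.

For the background, put $c=\cH^2/a^2$ and $z=A'/N$. The bulk Lagrangian in
$2S$ is
\begin{equation}
Na^4\Big[12\xi(c+z^2)+24\alpha\Big(c^2+2cz^2-\frac{z^4}{3}\Big)
-\frac{\phi'\cdot\phi'}{N^2}-2V\Big]\,,
\end{equation}
and each brane adds $a^4(12r_ic-2U_i)$. Varying $N$ at $N=1$ gives
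$6\xi\Omega+12\alpha\Omega^2=V-\frac12\phi'\cdot\phi'$. Varying $A$ then gives
the second equation in (\ref{bg}) in the bulk, and (\ref{junction}) on the
branes.

We compute the quadratic terms first for $N^\mu=0$. Write
$g_{\mu\nu}=a^2\bar g_{\mu\nu}$ and $\kappa=\frac12\bar g^{-1}\bar g'$, so that
$NK^a_b=A'\delta^a_b+\kappa^a_b$.

\textit{Terms quadratic in $h$.} Set $N=1$ and expand (\ref{ADM}) in $\kappa$.
The 4d Gauss--Bonnet density is a total derivative. Some terms are functions
of $y$ times $\sqrt{-\bar g}$, or times
$\sqrt{-\bar g}\,\kappa^a_a=(\sqrt{-\bar g})'$; we call these volume terms. To
second order the rest is
\begin{equation}
\sqrt{-\bar g}\,\Big[a^2(\xi+4\alpha A'^2)\bar R
-8\alpha a^2A'\,\bar G^a_b\kappa^b_a+a^4p\,\langle\kappa,\kappa\rangle\Big]\,.
\end{equation}
Under the 4d integral,
$-2\sqrt{-\bar g}\,\bar G^a_b\kappa^b_a=(\sqrt{-\bar g}\,\bar R)'$. After an
integration by parts in $y$, the coefficient of $\sqrt{-\bar g}\,\bar R$ is
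\begin{equation}
a^2(\xi+4\alpha A'^2)-4\alpha(a^2A')'=a^2q
\end{equation}
in the bulk, and $a_i^2(r_i+4\sum_s\alpha_sK_s)=a_i^2\hat r_i$ on the branes.
Since $\bar g=\gamma$ is a stationary point, the volume terms must complete
$\bar R$ to $\bar R-6\cH^2$ in both places.

\textit{Terms containing $\nu$.} The variation of $NL_g$ with respect to $N$
is
\begin{equation}
\xi\,\delta^{ab}_{ef}F^{ef}_{ab}
+\alpha\,\delta^{abcd}_{efgh}F^{ef}_{ab}F^{gh}_{cd}\,,\qquad
F^{ef}_{ab}=\frac12R^{ef}{}_{ab}-K^e_aK^f_b\,.
\end{equation}
Inside these contractions the background value of $F^{ef}_{ab}$ is
$\Omega\,\delta^e_a\delta^f_b$. The linearization is therefore
$p\,[a^{-2}\cR(h)-6A'(\kappa^a_a-4A'\nu)]$. This gives the terms
$a^2p\,\nu\cR(h)-6a^4pA'\nu\kappa^a_a+12a^4pA'^2\nu^2$.

\textit{Terms mixing $\varphi$ and $h$.} The variation of $2S$ with respect to
$\phi$ vanishes on the background. Its part linear in $h$ is
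$2a^4\kappa^a_a\phi'$ in the bulk, from the Laplacian, and
$a_i^2\,\partial_Ir_i\,\cR(h)$ on the branes.

Finally, invariance under $y$ dependent 4d diffeomorphisms restores the shift
through $\kappa_{\mu\nu}=\frac12h'_{\mu\nu}-\nabla_{(\mu}N_{\nu)}$, with
indices lowered by $\gamma_{\mu\nu}$. Altogether
\begin{eqnarray}\label{raw}
2S_2&=&\int d^4x\sqrt{-\gamma}\,\Big\{\int dy\,\Big[a^2q\,\cE(h)
+a^2p\,\nu\cR(h)-a^2\partial_\mu\varphi\cdot\partial^\mu\varphi
+a^4p\,\langle\kappa,\kappa\rangle
+2a^4\kappa^\mu_\mu\big(\phi'\cdot\varphi-3pA'\nu\big)\Big]\nonumber\\
&&\hspace{40pt}+\sum_ia_i^2\Big[\hat r_i\,\cE(h)+\delta r_i\,\cR(h)
-Z_i(\partial_\mu\varphi_i,\partial^\mu\varphi_i)\Big]
+\mathcal V_0(\nu,\varphi)\Big\}\,,
\end{eqnarray}
where $\mathcal V_0$ has no 4d derivatives. Without scalars,
$\mathcal V_0=12\int a^4pA'^2\nu^2dy$.

\section{Separation of the kinetic terms}

We substitute (\ref{vars}) into (\ref{raw}), so that
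$\kappa_{\mu\nu}=\tau_{\mu\nu}+\psi'\gamma_{\mu\nu}
-a^{-2}\nabla_\mu\nabla_\nu\pi$. Up to 4d total derivatives,
\begin{gather}
\cE(h)=\cE(t)+2\psi\cR(t)-6\psi(\Box+4\cH^2)\psi\,,\qquad
\cR(h)=\cR(t)-6(\Box+4\cH^2)\psi\,,\nonumber\\
\langle f,\gamma\rangle=3f^\mu_\mu\,,\qquad
\langle f,\nabla\nabla\pi\rangle=-\pi\big(\cR(f)+3\cH^2f^\mu_\mu\big)\,.
\end{gather}
Since $\cR$ vanishes on pure gauge tensors, $\cR(\tau)=\frac12\cR(t)'$ and
$\cR(\nabla\nabla\pi)=0$. We abbreviate $\Psi=-p\Phi/2q$, so that
$\psi=\Psi+A'\pi$.

The bulk terms which mix $t_{\mu\nu}$ or $b_\mu$ with the scalars are
\begin{equation}
a^2(2q\psi+p\nu)\cR(t)+a^2p\,\pi\cR(t)'
+2a^4\tau^\mu_\mu\Big[3p\Big(\psi'-A'\nu+\frac{\cH^2}{a^2}\pi\Big)
+\phi'\cdot\varphi\Big]\,.
\end{equation}
By the first equation in (\ref{bg}), $a^2(2q\psi+p\nu)=(a^2p\,\pi)'$, so the
first two terms form a total $y$ derivative. Together with the brane terms
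they give $a_i^2(\Sigma_i+2\hat r_i\psi)\cR(t)$ on each brane, which vanishes
by (\ref{match}). In the last term $\pi$ cancels by the second equation in
(\ref{bg}). The square bracket becomes
\begin{equation}
3p(\Psi'-A'\Phi)+\phi'\cdot\chi
=\frac{3}{a^2}(a^2p\Psi)'+\phi'\cdot\chi=\frac{3}{2a^4}\,j(X)\,,
\end{equation}
which gives the mixing term in (\ref{S2}).

Next write $f\circ g=\partial_\mu f\,\partial^\mu g$, with field space indices
contracted. The purely scalar bulk terms with 4d derivatives are
\begin{equation}
6a^2q\,\psi\circ\psi+6a^2p\,\nu\circ\psi-a^2\varphi\circ\varphi
+6a^2p\,\psi'\circ\pi+3\cH^2p\,\pi\circ\pi
+2a^2(\phi'\cdot\varphi-3pA'\nu)\circ\pi\,.
\end{equation}
Insert $\psi=\Psi+A'\pi$, $\nu=\Phi+\pi'$ and $\varphi=\chi+\phi'\pi$, and use
(\ref{bg}). The terms of order zero, one and two in $\pi$ are, respectively,
\begin{equation}
-\frac{3a^2p^2}{2q}\,\Phi\circ\Phi-a^2\chi\circ\chi\,,\qquad
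\big(6a^2p\,\Psi\circ\pi\big)'\,,\qquad
\big(3a^2pA'\,\pi\circ\pi\big)'\,.
\end{equation}
The first is the bulk part of $-\frac32[\partial_\mu X,\partial^\mu X]$. The
other two combine with the brane terms of (\ref{raw}) into
\begin{equation}
a_i^2\Big[6\hat r_i\,\psi\circ\psi+6\,\Sigma_i\circ\psi
-3\sum_sp_sK_s\,\zeta_s\circ\zeta_s
-Z_i(\partial_\mu\varphi_i,\partial^\mu\varphi_i)\Big]\,.
\end{equation}
With $\psi=-\Sigma_i/2\hat r_i$ this is the brane part, with $B_i$ as in
(\ref{B}).

The remaining scalar terms have no 4d derivatives, and we must show that they
depend only on $X$. Two sets $(\nu,\varphi,\pi)$ with the same $X$ differ by
$(\lambda',\phi'\lambda,\lambda)$, where $\lambda$ vanishes on the branes.
This is the effect of the diffeomorphism $y\to y+\lambda$, under which
$\delta h_{\mu\nu}=2A'\lambda\gamma_{\mu\nu}$ and
$\delta N_\mu=a^{-2}\partial_\mu\lambda$. It leaves $t_{\mu\nu}$, $b_\mu$ and
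the action unchanged. The remaining terms are therefore a function
$\mathcal V(X)$, and (\ref{S2}) follows.

\end{document}
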